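# On the universal cover of an open variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the smooth quasi-projective varieties whose universal cover is a Zariski open subset of a compact complex space. Up to a finite étale cover, such a variety is a flat family of integral varieties, with constant compactly supported cohomology, over a principal $(\mathbf C^*)^k$-bundle on an abelian variety. We also prove that a projective log terminal variety is a quasi-étale quotient of an abelian variety exactly when its smooth locus is covered by a big open set of $\mathbf C^n$.

## Introduction

All varieties are complex and carry the classical topology. We write $\widetilde U$ for the universal cover of $U$. A *big open set* of a normal complex space is the complement of a closed analytic subset of codimension at least two. A complex manifold is *compactifiable* if it is biholomorphic to a Zariski open subset of a compact complex space.

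D.-Q. Zhang conjectured that the universal cover of the smooth locus of a normal K3 surface is a big open set of $\mathbf C^2$ or of another normal K3 surface. Catanese, Keum and Oguiso [CKO] proved this for elliptic surfaces and for those with at most 15 exceptional curves. Campana [Ca1] proved it in general; for Calabi–Yau spaces of higher dimension see [FGSW]. We study the converse problem, with no assumption on the dimension or the canonical class.

**Question.** *Which smooth quasi-projective varieties have as universal cover a compactifiable manifold, or a big open set of one?*

The deck transformations are not assumed to be algebraic. For projective varieties the Question contains Iitaka's conjecture on quotients of $\mathbf C^n$. Assuming abundance, Claudon, Höring and Kollár [CHK] showed that a projective variety with quasi-projective universal cover is, up to a finite étale cover, a fibre bundle over an abelian variety. See [CH], [KP] and [Op] for further results in the compact case.

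Two things change for open varieties. The fundamental group need not be virtually abelian, and the fibres need not be compact, so they cannot be followed in a Chow variety as in [CHK] and [KP].

Call a *Heisenberg variety* an algebraic principal $(\mathbf C^*)^k$-bundle $M$ over an abelian variety. The fibre or the base may be a point. Then $\widetilde M\simeq\mathbf C^{\dim M}$, and $\pi_1(M)$ is a central extension of a free abelian group by $\mathbf Z^k$.

**Theorem A.** *Let $U$ be a smooth quasi-projective variety such that $\widetilde U$ is a big open set of a compactifiable manifold. Then there are a finite étale cover $U'\to U$ and a morphism $\alpha:U'\to M$ to a Heisenberg variety which induces an isomorphism of fundamental groups.*

Since $M$ itself satisfies the hypothesis, this determines the possible groups up to finite index. Our main result describes all the fibres of $\alpha$.

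**Theorem B.** *Suppose that $\widetilde U$ is compactifiable, and put $d=\dim U-\dim M$. Then $\alpha$ is flat and surjective, every fibre is reduced and irreducible, and*
$$H^j_c(\alpha^{-1}(y),\mathbf Z)\simeq H_{2d-j}(\widetilde U,\mathbf Z)\qquad\text{for all } y\in M \text{ and all } j.$$
*The sheaves $R^j\alpha_*\mathbf Z$ and $R^j\alpha_!\mathbf Z$ are locally constant, and the inclusion of a general fibre in $\widetilde U$ is a homology equivalence.*

In particular, if $\widetilde U\simeq\mathbf C^n$, then $\alpha$ is a homotopy equivalence and every fibre has the compactly supported cohomology of $\mathbf C^d$. This is a form of Iitaka's conjecture for open varieties.

In the two situations closest to Zhang's conjecture we obtain complete answers.

**Theorem C.**

1. *Let $X$ be a projective log terminal variety of dimension $n$, with smooth locus $X^0$. The universal cover of $X^0$ is a big open set of $\mathbf C^n$ if and only if $X$ has a finite cover, étale in codimension one, by an abelian variety.*
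2. *Let $U$ be a smooth quasi-projective surface with infinite fundamental group. Then $\widetilde U$ is compactifiable if and only if some finite étale cover of $U$ is a Heisenberg surface, or an $\mathbf A^1$- or $\mathbf P^1$-bundle over $\mathbf C^*$ or an elliptic curve. It is a big open set of $\mathbf C^2$ if and only if some finite étale cover is the complement of a finite set in one of these surfaces, the $\mathbf P^1$-bundles excepted.*

The hypotheses are needed. The projective cone over an abelian variety is log canonical and its smooth locus is covered by $\mathbf C^n$, but it has no cover as in (1). Theorem A fails for non-algebraic manifolds, as the compact quotients of $SL(2,\mathbf C)$ show. We do not prove that $\alpha$ is locally trivial when $\dim U\ge3$; see Remark 6.

The deepest input is a theorem from a recent preprint of Jiang and Li [JL], recalled as (F2) below. It is used once, to see that $\pi_1(U)$ is virtually nilpotent of class at most two. When $\pi_1(U)$ is linear, [CDHP, Theorem B] can replace it.

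The reduction to (F2) uses Campana's core and the Kobayashi–Ochiai method [KO], in the orbifold form of [Ca2, §8] and [Ro, §7]. In the compact case this approach is due to Campana (see also [CH]). The map $\alpha$ is a second Albanese map. Such maps are studied in [JL] for special varieties and in [Rg] for aspherical ones.

Theorem B rests on a statement about constructible complexes on Heisenberg varieties (Lemma 5). For abelian varieties it is due to Liu, Maxim and Wang [LMW2, §5], who use the Mellin transform. Here characters of $\pi_1(M)$ do not suffice, since they kill commutators. We work instead over $\overline{\mathbf F}_\ell$, where every character of a central subgroup has finite order and extends to a subgroup of finite index.

## Proofs

Let $\overline U$ be a smooth projective compactification of $U$, with simple normal crossing boundary $D$. Recall that $U$ is *special* if, for all $p>0$, no rank one subsheaf of $\Omega^p_{\overline U}(\log D)$ has Iitaka dimension $p$. We use the following results.

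**(F1)** [Ca3] There is an almost holomorphic fibration $c:\overline U\dashrightarrow C$, the *core*, such that $F=c^{-1}(y)\setminus D$ is special for very general $y$. If $p=\dim C>0$, one can choose $C$ smooth and projective, with a simple normal crossing $\mathbf Q$-divisor $\Delta$ having coefficients in $[0,1]$, so that:

- $K_C+\Delta$ is big;
- for sufficiently divisible $k$, sections of $k(K_C+\Delta)$ pull back to sections of $\Omega^p_{\overline U}(\log D)^{\otimes k}$.

**(F2)** [JL, Theorem 1.1] The fundamental group of a smooth special quasi-projective variety is virtually nilpotent of class at most two.

**(F3)** [CDY, Lemma 11.5] The quasi-Albanese map of such a variety is dominant.

We also note that a connected finite étale cover $M'$ of a Heisenberg variety $M\to A$, with fibre $T$, is a Heisenberg variety. Indeed, let $A'\to A$ correspond to the image of $\pi_1(M')$, and let $T'\to T$ correspond to $\pi_1(M')\cap\pi_1(T)$. The action of $T$ lifts to an action of $T'$ on $M'$, which is simply transitive on the fibres of $M'\to A'$.

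**Lemma 1.** *If $\widetilde U$ is a big open set of a compactifiable manifold $Y$, then the image of $\pi_1(F)$ has finite index in $\pi_1(U)$.*

*Proof.* We may assume $p>0$. Write $Y$ as the complement of a normal crossing divisor in a compact manifold $\overline Y$. By Levi's extension theorem, the map $\widetilde U\dashrightarrow C$ extends to a meromorphic map $\psi:Y\dashrightarrow C$. We first show that $\psi$ extends meromorphically to $\overline Y$.

Bigness is an open condition, so we may assume $\Delta=\sum\delta_j\Delta_j$ with $0<\delta_j<1$. Choose a very ample divisor $H$, a basis $(h_i)$ of $H^0(C,H)$, and a nonzero section $s$ of $k(K_C+\Delta)-H$. Put $s_i=sh_i$ and
$$\chi=\varepsilon\sum_j\|\sigma_j\|^{2(1-\delta_j)},\qquad \mu=e^{\chi}\Big(\sum_i|s_i|^2\Big)^{1/k},$$
where $\sigma_j$ defines $\Delta_j$. Thus $\mu$ is a singular volume form on $C$.

Outside $\operatorname{Supp}\Delta\cup\{s=0\}$, the $dd^c\log$ of its density is $\omega=k^{-1}\omega_{FS}+dd^c\chi$. For small $\varepsilon>0$ this is the standard Kähler metric with cone angle $2\pi(1-\delta_j)$ along $\Delta_j$. Its volume form is comparable to $\prod\|\sigma_j\|^{-2\delta_j}$ times a smooth one. Hence
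$$\omega^p\ge c_0\,\mu\qquad\text{for some } c_0>0.$$

The tensors $\psi^*s_i$ are holomorphic on $\widetilde U$ by (F1), and hence on $Y$. Let $P\Subset Y$ be a $p$-dimensional coordinate polydisc centred at a general point. The restriction $\nu$ of $\psi^*\mu$ to $P$ has bounded density. We claim that
$$\nu\le c_1\nu_P,\tag{1}$$
where $\nu_P$ is the Poincaré volume form and $c_1$ depends only on $c_0$ and $p$.

Suppose $\nu\not\equiv0$. Choose $g\not\equiv0$, holomorphic near $\overline P$, such that outside $\{g=0\}$ the map $\psi|_P$ is a local biholomorphism avoiding $\operatorname{Supp}\Delta\cup\{s=0\}$. For $\eta>0$, the function $|g|^\eta\nu/\nu_P$ attains its maximum at an interior point where $g\neq0$. At that point $0<\psi^*\omega\le dd^c\log\nu_P$. Taking $p$-th powers gives $\nu\le c_1\nu_P$ there. Therefore $|g|^\eta\nu/\nu_P\le c_1\sup|g|^\eta$ on $P$, and $\eta\to0$ gives (1).

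Near a boundary point, write $Y=\{w_1\cdots w_r\ne0\}$. Apply (1) to the polydiscs of radius $\rho=\frac12\min_{j\le r}|w_j|$ centred at $w$, in each set of $p$ coordinate directions. At a general point $\psi^*s_i$ is the $k$-th power of a $p$-form, so these restrictions control its norm. We obtain $|\psi^*s_i|=O(\rho^{-pk})$. Thus the $\psi^*s_i$, and their ratios $\psi^*(h_i/h_0)$, are meromorphic on $\overline Y$. So is $\psi$.

For very general $y$, the fibre $\Psi_y$ of $\overline Y\dashrightarrow C$ is a compact analytic set of dimension $\dim F$. It has finitely many irreducible components. An irreducible analytic space stays irreducible when a proper closed analytic subset is removed. Hence $\Psi_y\cap Y$, and then $\Psi_y\cap\widetilde U$, also have finitely many irreducible components.

Each connected component of the preimage of $F$ in $\widetilde U$ is one of these. The number of such components is the index in question. $\square$

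**Lemma 2.** *Suppose that $\Gamma=\pi_1(U)$ is torsion free and nilpotent of class at most two, and that the quasi-Albanese map $q:U\to G$ is dominant. Then there is a morphism $\alpha:U\to M$ to a Heisenberg variety inducing an isomorphism of fundamental groups.*

*Proof.* Let $a:\overline U\to A$ be the Albanese map, so that $G$ is a principal $(\mathbf C^*)^t$-bundle over $A$. Consider the mixed Hodge structure
$$\mathcal N=\ker\big(H^2(G,\mathbf Q)\to H^2(U,\mathbf Q)\big).$$
Logarithmic 2-forms inject into cohomology [De], and $q$ is dominant, so $F^2\mathcal N_{\mathbf C}=0$. The weights of $H^2(G)$ are at least $2$, and $W_2H^2(G)=H^2(A)$. By Hodge symmetry, $\mathcal N$ lies in $H^2(A,\mathbf Q)$ and has type $(1,1)$.

Choose line bundles $L_1,\dots,L_r$ on $A$ whose Chern classes form a basis of $\mathcal N$. Each $c_1(a^*L_i)$ is a rational combination of components of $D$. Since $a^*\operatorname{Pic}^0(A)=\operatorname{Pic}^0(\overline U)$, after taking powers and twisting we may assume that $a^*L_i$ is trivial on $U$. The trivializations lift $q$ to
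$$\alpha:U\longrightarrow M=G\times_AL_1^\times\times_A\cdots\times_AL_r^\times,$$
where $L_i^\times$ is the complement of the zero section.

Let $N$ be the kernel of $\Gamma\to\pi_1(G)=\Gamma^{\rm ab}/\text{torsion}$. It is central, because $\Gamma$ modulo its centre is torsion free and abelian. So $\alpha_*$ is a morphism of central extensions of $\pi_1(G)$, with kernels $N$ and $\mathbf Z^r$.

By the five-term exact sequence, transgression identifies $\operatorname{Hom}(N,\mathbf Q)$ with $\mathcal N$. By the choice of the $L_i$, it also identifies $\operatorname{Hom}(\mathbf Z^r,\mathbf Q)$ with $\mathcal N$. Naturality shows that $N\to\mathbf Z^r$ is injective with image of finite index. The same then holds for $\alpha_*$. Finally, replace $M$ by the finite cover corresponding to $\alpha_*(\Gamma)$. $\square$

*Proof of Theorem A.* By Lemma 1 and (F2), $\pi_1(U)$ is virtually nilpotent of class at most two. It is finitely generated, so after a finite étale cover we may assume it torsion free and of class at most two.

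Apply Lemma 1 to this cover. The map $H_1(F,\mathbf Q)\to H_1(G,\mathbf Q)$ is surjective, so the quasi-Albanese variety of $F$ maps onto $G$. By (F3), $q|_F$ is dominant, and hence so is $q$. Now apply Lemma 2. $\square$

In the next three lemmas, complexes are bounded and algebraically constructible. We put $\mathbf k=\overline{\mathbf F}_\ell$ for a prime $\ell$, and we use the same letter for a complex and its pull-back to a cover. The first lemma is known (compare [LMW2, §5]), and we recall the argument.

**Lemma 3.** *Let $S$ be $\mathbf C^*$ or a simple abelian variety, and let $K$ be a complex of $\mathbf k$-sheaves on $S$. If $H^*(S,K\otimes L)=0$ for every rank one local system $L$, then $K=0$.*

*Proof.* For a perverse sheaf $P$ on $S$ and general $L$, one has $H^i(S,P\otimes L)=0$ for $i\ne0$ ([BSS], [LMW1, Theorem 4.3]). Hence every perverse cohomology sheaf $P$ of $K$ has $\chi(S,P)=0$.

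By [FK], $\chi(S,P)=\sum n_Zd_Z$. Here $n_Z\ge0$ is the multiplicity of the conormal variety $T^*_ZS$ in the characteristic cycle of $P$, and $d_Z\ge0$ is the degree of the projection $T^*_ZS\to T^*_0S$.

We claim that $d_Z>0$ for $Z\ne S$. This is clear for points, which settles the case of $\mathbf C^*$. If $S$ is abelian and $d_Z=0$, the fibres of the projection have positive dimension. A nonzero invariant 1-form then restricts to zero on a curve in $Z$. This is impossible, since the curve generates $S$.

Thus $n_Z=0$ for $Z\ne S$, and $K$ has locally constant cohomology sheaves. If $K\neq0$, the monodromy of its lowest nonzero cohomology sheaf has a common eigenvector. A suitable twist of $K$ then has nonzero cohomology in that degree, a contradiction. $\square$

**Lemma 4.** *Let $K$ be a complex of $\mathbf k$-sheaves on a Heisenberg variety $M$. If $H^*(\widetilde M,K)=0$, then $K=0$.*

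*Proof.* We use induction on $\dim M$, the case of a point being trivial. There is a principal bundle $p:M\to M_1$ over a Heisenberg variety, with group $S$ as in Lemma 3. The group $\pi_1(S)$ is a central subgroup of $E=\pi_1(M)$.

Let $\chi:\pi_1(S)\to\mathbf k^*$ be a character. Its image is finite, because $\mathbf k^*$ is a torsion group. The finitely generated nilpotent group $E/\ker\chi$ is residually finite. It therefore has a subgroup of finite index which meets the finite central subgroup $\pi_1(S)/\ker\chi$ trivially. Consequently $\chi$ extends to a subgroup of finite index in $E$ containing $\pi_1(S)$.

In other words, there is a finite étale base change $p':M'\to M_1'$ of $p$, with a rank one local system $L$ on $M'$ whose monodromy on the fibres is $\chi$. Put $K_\chi=Rp'_*(K\otimes L)$. Since $L$ is trivial on $\widetilde M$, the Cartan–Leray spectral sequence gives
$$H^*(\widetilde M_1,K_\chi)=H^*(\widetilde M/\pi_1(S),K\otimes L)=0.$$
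By induction, $K_\chi=0$.

Let $i:S_y\to M'$ be the inclusion of the fibre over $y$, and let $i_y$ be the inclusion of $y$. Base change for costalks, which does not require properness, gives
$$R\Gamma(S_y,i^!K\otimes L)=i_y^!K_\chi=0.$$
The fibres of $p'$ are those of $p$, and $\chi$ was arbitrary. By Lemma 3, $i^!K=0$ on every fibre of $p$. So all costalks of $K$ vanish, and $K=0$. $\square$

**Lemma 5.** *Let $K$ be a complex of $\mathbf Z$-sheaves on a Heisenberg variety $M$, with $H^*(\widetilde M,K)$ finitely generated. Then $K$ has locally constant cohomology sheaves, and $R\Gamma(\widetilde M,K)\to K_y$ is a quasi-isomorphism for every $y\in\widetilde M$.*

*Proof.* Represent $K$ by a bounded below complex $I$ of injective sheaves. The complex of $\pi_1(M)$-modules $\Gamma(\widetilde M,I)$ defines a complex $K'$ of locally constant sheaves on $M$, with an evaluation map $K'\to K$. Since $\widetilde M$ is contractible, this map is an isomorphism on $H^*(\widetilde M,\cdot)$. By the finiteness hypothesis its cone $K''$ is constructible, and $H^*(\widetilde M,K'')=0$.

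The same vanishing holds for $K''\otimes^L\mathbf F_\ell$. It persists over $\mathbf k$, because cohomology is dual to the compactly supported cohomology of the Verdier dual, which commutes with field extension. By Lemma 4, $K''\otimes^L\mathbf F_\ell=0$ for every $\ell$. The stalks of $K''$ have finitely generated cohomology, so $K''=0$. $\square$

*Proof of Theorem B.* Put $n=\dim U$, $m=\dim M$ and $K=R\alpha_*\mathbf Z$. We have $\widetilde U=U'\times_M\widetilde M$, so $H^*(\widetilde M,K)=H^*(\widetilde U,\mathbf Z)$. This is finitely generated, since a compactifiable manifold has the homotopy type of a finite complex.

By Lemma 5, $K$ is locally constant with stalk $R\Gamma(\widetilde U,\mathbf Z)$. Over a dense Zariski open set $\alpha$ is topologically locally trivial, and there the stalk is the cohomology of the fibre. This proves the assertion on general fibres.

The complex $R\alpha_!\mathbf Z[2n]$ is the Verdier dual of $K$, so it is locally constant as well. Taking stalks gives, for every fibre $U_y=\alpha^{-1}(y)$,
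$$H^j_c(U_y,\mathbf Z)\simeq H_{2d-j}(\widetilde U,\mathbf Z).$$
This group vanishes for $j>2d$ and is $\mathbf Z$ for $j=2d$. So $U_y$ is nonempty, has dimension $d$, and has exactly one component of that dimension. Since $U_y$ is locally defined by $m$ equations, it has no component of smaller dimension. Hence $U_y$ is irreducible, $\alpha$ is flat, and $U_y$ is Cohen–Macaulay.

Let $e$ be the multiplicity of $U_y$ at its generic point. As $K$ is locally constant and $\mathbf Z\to\mathcal H^0(K)$ is an isomorphism, taking costalks shows that
$$\alpha^*:H^{2m}(M,M\setminus\{y\};\mathbf Z)\longrightarrow H^{2m}(U',U'\setminus U_y;\mathbf Z)$$
is an isomorphism. The target is generated by the class of the reduced fibre, and the class of $y$ is sent to $e$ times this generator. Thus $e=1$. Being Cohen–Macaulay and generically reduced, $U_y$ is reduced. $\square$

*Proof of Theorem C.* (1) A cover of $X$ which is étale in codimension one is étale over $X^0$, by purity. If the cover is an abelian variety, the preimage of $X^0$ in $\mathbf C^n$ is a big open set, and hence is simply connected. This proves sufficiency.

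Conversely, apply Theorem A to $U=X^0$, and let $X'$ be the normalization of $X$ in $U'$. Then $X'$ is log terminal and contains $U'$ as a big open set. We use the notation of Lemma 2.

Since $X'$ has rational singularities, $U'\to A$ extends to $X'$. By normality, trivializations over $U'$ of line bundles on $X'$ extend to $X'$. Hence the dominant map $q$ extends to $X'$, so $G$ is compact and $G=A$. The $L_i$ become trivial under the surjection $X'\to A$, so their rational Chern classes vanish and $r=0$. Thus $M$ is an abelian variety, and $\alpha$ extends to $X'\to M$.

The normal space $Z=X'\times_M\widetilde M$ contains $\widetilde U$ as a big open set, and so does $\mathbf C^n$. Let $H$ be an effective ample Cartier divisor on $X'$. By the Remmert–Stein theorem, its preimage in $\widetilde U$ extends to a divisor on $\mathbf C^n$. It is therefore the divisor of a holomorphic function, which extends to $Z$. So $H$ becomes trivial on $Z$, and $X'\to M$ is finite.

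The inclusion $\widetilde U\subset\mathbf C^n$ extends to $\varphi:Z\to\mathbf C^n$, and $\widetilde U\to\widetilde M$ extends to $\beta:\mathbf C^n\to\widetilde M$. The composite $\beta\varphi$ is the finite projection $Z\to\widetilde M$. Hence $\varphi$ is finite and bimeromorphic, and so is an isomorphism. Therefore $X'$ is smooth, and $X'\to M$ is a finite homotopy equivalence. It has degree one and is an isomorphism.

(2) The listed surfaces have universal cover $\mathbf C^2$ or $\mathbf C\times\mathbf P^1$, which gives sufficiency in both statements.

Suppose that $\widetilde U$ is compactifiable. Since $\pi_1(U)$ is infinite, $m>0$. If $m=2$, the fibres of $\alpha$ are reduced points, and $\alpha$ is an isomorphism.

If $m=1$, the general fibre has $H_1=0$, so it is $\mathbf A^1$ or $\mathbf P^1$. Complete $\alpha$ to a ruling of a smooth projective surface. Each $U_y$ is open in a component of multiplicity one of the completed fibre, and all the other components can be contracted. Thus $U'$ is open in a $\mathbf P^1$-bundle over $M$. Since $H^*_c(U_y)$ does not depend on $y$, the complement is empty or is a section.

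Now suppose that $\widetilde U$ is a big open set of $\mathbf C^2$. By Hartogs' theorem, the action of $\Gamma=\pi_1(U')$ and the equivariant map to $\widetilde M$ both extend to $\mathbf C^2$. As $\Gamma$ acts freely and properly on $\widetilde M$, it does so on $\mathbf C^2$. Hence $U'$ is the complement of a discrete set in $V=\mathbf C^2/\Gamma$.

Each point of this set defines an end of $U'$, that is, a connected component of the boundary divisor in a smooth compactification. So the set is finite. Replacing these components by the corresponding points gives a compact complex surface in which $V$ is Zariski open. This surface has algebraic dimension two, so it is projective. It remains to apply the first statement to $V$, whose universal cover is $\mathbf C^2$. $\square$

**Remark 6.** Theorem B falls short of the local triviality proved in [CHK] for projective varieties, and homology alone cannot close the gap. Even a proper homology fibre bundle may have singular fibres [CK]. In the open case there is a simple test example, modelled on the Russell cubic:
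$$U=\{(t-1)^2y=x^2+z^3+t-1\}\subset\mathbf C^*\times\mathbf C^3.$$
This threefold is smooth. The fibres of $t$ are affine planes for $t\ne1$, while the fibre over $1$ is the product of a line and a cuspidal cubic. So all fibres are integral and have the compactly supported cohomology of $\mathbf C^2$. We do not know whether $\widetilde U$ is compactifiable.

## References

[BSS] B. Bhatt, C. Schnell, P. Scholze, *Vanishing theorems for perverse sheaves on abelian varieties, revisited*, Selecta Math. 24 (2018).

[Ca1] F. Campana, *Orbifoldes à première classe de Chern nulle*, The Fano Conference, Turin, 2004.

[Ca2] F. Campana, *Orbifolds, special varieties and classification theory*, Ann. Inst. Fourier 54 (2004).

[Ca3] F. Campana, *Orbifoldes géométriques spéciales et classification biméromorphe des variétés kählériennes compactes*, J. Inst. Math. Jussieu 10 (2011).

[CDHP] J. Cao, Y. Deng, C. Hacon, M. Păun, *Two-step nilpotent monodromy of local systems on special varieties*, arXiv:2603.14539.

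[CDY] B. Cadorel, Y. Deng, K. Yamanoi, *Hyperbolicity and fundamental groups of complex quasi-projective varieties*, arXiv:2212.12225.

[CH] B. Claudon, A. Höring, *Compact Kähler manifolds with compactifiable universal cover*, with an appendix by F. Campana, Bull. Soc. Math. France 141 (2013).

[CHK] B. Claudon, A. Höring, J. Kollár, *Algebraic varieties with quasi-projective universal cover*, J. Reine Angew. Math. 679 (2013).

[CK] M. Corrêa, J. Kollár, *Homology fiber bundles of varieties, that are not topological fiber bundles*, arXiv:2607.05603.

[CKO] F. Catanese, J. Keum, K. Oguiso, *Some remarks on the universal cover of an open K3 surface*, Math. Ann. 325 (2003).

[De] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971).

[FGSW] X. Fu, B. Guo, J. Song, J. Wang, *Fundamental groups of Calabi–Yau spaces*, arXiv:2610.09269.

[FK] J. Franecki, M. Kapranov, *The Gauss map and a noncompact Riemann–Roch formula for constructible sheaves on semiabelian varieties*, Duke Math. J. 104 (2000).

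[JL] T. Jiang, J. Li, *Virtual two-step nilpotency of the fundamental groups of special quasi-projective varieties*, arXiv:2611.14283.

[KO] S. Kobayashi, T. Ochiai, *Meromorphic mappings onto compact complex spaces of general type*, Invent. Math. 31 (1975).

[KP] J. Kollár, J. Pardon, *Algebraic varieties with semialgebraic universal cover*, J. Topol. 5 (2012).

[LMW1] Y. Liu, L. Maxim, B. Wang, *Generic vanishing for semi-abelian varieties and integral Alexander modules*, arXiv:1707.09806.

[LMW2] Y. Liu, L. Maxim, B. Wang, *Aspherical manifolds, Mellin transformation and a question of Bobadilla–Kollár*, arXiv:2006.09295.

[Op] OpenAI, *Semialgebraic universal covers of normal projective varieties*, preprint, 2026.

[Rg] V. Rogov, *Topology of higher Albanese maps and aspherical varieties with nilpotent fundamental group*, arXiv:2607.19013.

[Ro] E. Rousseau, *Hyperbolicity of geometric orbifolds*, arXiv:0809.1356.
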